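\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tV}{\widetilde V}
\newcommand{\tpi}{\widetilde\pi}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Block replacement and the class degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a factor code on a shift of finite type, $\nu$ an ergodic
measure on its image, and $V$ a function with summable variation. Yoo proved
that the class degree of $\nu$ bounds the number of ergodic relative
equilibrium states of $V$ over $\nu$. We give a short self-contained proof.
It applies an elementary inequality between the measures of two blocks to the
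relatively independent joining of two relative equilibrium states, and it
needs nothing about transition classes beyond their definition.
\end{abstract}

\maketitle

\section{Introduction}

On a mixing shift of finite type $X$, exactly one invariant measure has
maximal entropy \cite{Parry}. More generally, exactly one maximizes
$h(\mu)+\int V\,d\mu$ when the function $V$ is regular enough \cite{Bowen}.

Uniqueness can fail if we fix a factor code $\pi\colon X\to Y$ and an ergodic
measure $\nu$ on $Y$, and maximize only over the measures that project to
$\nu$. The maximizers are then called relative equilibrium states. For $V=0$,
Petersen, Quas and Shin showed that only finitely many of them are ergodic
\cite{PQS}. Allahbakhshi and Quas bounded their number by the class degree of
$\nu$, which counts the transition classes in a typical fiber \cite{AQ}. Yoo
obtained the same bound for every $V$ with summable variation \cite{Yoo}, and
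the version published by Allahbakhshi, Antonioli and Yoo covers functions
with the Bowen property \cite{AAY}. For H\"older $V$ and fully supported
$\nu$, Antonioli, Hong and Quas later used the structure theory of transition
classes to relate the count to the multiplicity of a Lyapunov exponent
\cite{AHQ}. Here we give a simpler proof of the class degree bound
(Theorem~\ref{thm:main}). It covers all $V$ with the Bowen property, and it
assumes neither irreducibility of $X$ nor full support of $\nu$.

To show where the simplification lies, we recall the argument of \cite{Yoo}.
Like those of \cite{PQS,AQ}, it starts from a relatively independent joining
and the pigeonhole principle. These reduce the problem to showing that points
drawn from two distinct ergodic maximizers almost never share a transition
class. If they do, a better joining is built by letting the two points trade
segments. The trades take place at a minimal transition block, which calls
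for measure theoretic routing theorems. They are decided by a biased coin,
tossed at every $N$th occurrence of that block, which calls for a jump
extension. The main difficulty is that the old pair of points cannot be
recovered from the new pair. The resulting loss of entropy has to be split
into several terms and estimated, with $N$ chosen according to the bias.

We avoid these steps by using maximality on just two blocks at a time.
Suppose that $w$ and $w'$ have the same end symbols and the same image. Cut a
random point along a fixed grid, and turn each piece equal to $w$ into $w'$
with small probability. The gain in entropy is at least the gain in the
entropy of a single piece, so nothing has to be recovered. This gives
$\mu(w)\le K\mu(w')$ for every relative equilibrium state $\mu$, with an
explicit $K$ (Lemma~\ref{lem:replace}). Now the relatively independent
joining of two relative equilibrium states is itself a relative equilibrium
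state on the fiber product. So exchanging the two rows of a block, between
two places where they can cross, reduces its measure by at most a fixed
factor, however long the block is. For distinct ergodic measures this is
incompatible with the ergodic theorem, unless such places have measure zero.

Several ingredients are borrowed. The joining and the pigeonhole step come
from \cite{PQS,AQ}, and the trading of segments between two points comes from
\cite{Yoo}. Making rare changes, so that entropy outweighs the integral, is
an idea used by Antonioli \cite{Ant} and then in \cite{Yoo}. Randomizing
along a grid appears in \cite{BS,AQ}. Lemma~\ref{lem:replace} is a weak
relative form of the Lanford--Ruelle theorem \cite{LR}. Full relative forms
are proved in \cite{AQ} for $V=0$ and in \cite{BGMT} for absolutely summable
interactions, and related non-relative results are in \cite{Mey,GP,Hed}. We
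use none of these theorems. Our contribution is to notice that the weak form
has a very short proof, and that it yields the class degree bound directly
when applied on the fiber product.

\section{Background}

Shift spaces are two-sided and have finite alphabets, $\sigma$ is the shift,
and measures are Borel probability measures. An \emph{$X$-block} is a finite
word that occurs in some point of $X$. For a block $w$ of length $n$ we put
$[w]=\{x\in X: x_{[0,n)}=w\}$ and $\mu(w)=\mu([w])$. For a set $G$ of blocks
of length $n$ we put $\mu(G)=\sum_{w\in G}\mu(w)$. We write
$S_nV=\sum_{i=0}^{n-1}V\circ\sigma^i$.

A \emph{factor triple} $(X,Y,\pi)$ consists of a shift of finite type $X$ and
a factor code $\pi$ from $X$ onto a shift space $Y$.

\begin{definition}
Let $\nu$ be an invariant measure on $Y$ and $V$ a continuous function on
$X$. A \emph{relative equilibrium state of $V$ over $\nu$} is a maximizer of
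$h(\mu)+\int V\,d\mu$ on the set of invariant measures $\mu$ on $X$ with
$\pi\mu=\nu$.
\end{definition}

\begin{definition}
A continuous function $V$ on $X$ has the \emph{Bowen property} with constant
$B$ if, for all $n\ge1$,
\[
  x_{[0,n)}=x'_{[0,n)} \quad\Longrightarrow\quad
  |S_nV(x)-S_nV(x')|\le B .
\]
\end{definition}

Let $\var_kV=\sup\{|V(x)-V(x')| : x_{[-k,k]}=x'_{[-k,k]}\}$. If $V$ has
\emph{summable variation}, meaning $\sum_{k\ge0}\var_kV<\infty$, then it has
the Bowen property with $B=2\sum_{k\ge0}\var_kV$. Indeed, the $i$th terms of
the two sums above differ by at most $\var_{\min(i,\,n-1-i)}V$.

Passing to a higher block presentation of $X$, we can arrange that $X$ is a
1-step shift of finite type and $\pi$ is a 1-block code \cite{LM}. This
preserves relative equilibrium states, the Bowen property, and the transition
classes defined below. \emph{From now on all factor triples are of this
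kind.}

Call two $X$-blocks $w,w'$ of equal length \emph{interchangeable} if they
have the same first symbol, the same last symbol, and the same image under
$\pi$. In that case, replacing any family of disjoint occurrences of $w$ in a
point of $X$ by $w'$ gives a point of $X$ with the same image.

\section{Class degree of an ergodic measure}

The following notions are due to Allahbakhshi and Quas \cite{AQ}. For
$x,x'\in\pi^{-1}(y)$, write $x\to x'$ if for each $n\in\Z$ some
$z\in\pi^{-1}(y)$ agrees with $x$ on $(-\infty,n]$ and with $x'$ on
$[m,\infty)$ for some $m\ge n$. Write $x\sim x'$ if $x\to x'$ and $x'\to x$.
The equivalence classes of $\sim$ in $\pi^{-1}(y)$ are the \emph{transition
classes} over $y$. The \emph{class degree} $c_\pi$ of $\pi$ is the least
number of transition classes over a point of $Y$. We quote the next result
only to give the bound its usual name.

\begin{theorem}[\cite{AQ}]\label{thm:AQ}
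Let $\nu$ be an ergodic measure on $Y$. The number of transition classes over
$y$ is $\nu$-almost everywhere equal to a finite constant $c_\nu$, called the
class degree of $\nu$. If $\nu$ has full support, then $c_\nu=c_\pi$.
\end{theorem}

\begin{definition}\label{def:cross}
A pair $(u,v)$ of $X$-blocks with $\pi(u)=\pi(v)$ is a \emph{crossing} if
there are $X$-blocks $\bar u,\bar v$ with that same image such that $\bar u$
has the first symbol of $u$ and the last symbol of $v$, while $\bar v$ has
the first symbol of $v$ and the last symbol of $u$.
\end{definition}

These pairs also appear in \cite{Yoo}. Taking $n=0$ in the definitions of
$x\to x'$ and $x'\to x$, and reading $\bar u,\bar v$ off the two resulting
points, we get
\begin{equation}\label{eq:cross}
  x\sim x' \quad\Longrightarrow\quad
  (x_{[0,\ell)},x'_{[0,\ell)})\text{ is a crossing for all large }\ell .
\end{equation}

\section{Relative entropy}

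We need two standard facts about entropy, and we include their proofs. The
first is a data processing inequality from information theory.

\begin{lemma}\label{lem:channel}
Let $W=(W_j)_{j\in\Z}$ be a stationary process with finitely many values.
Obtain $W'$ by passing each $W_j$ independently through one fixed stochastic
matrix. Then the entropy rates satisfy
\[
  h(W')-h(W)\ge H(W'_0)-H(W_0).
\]
\end{lemma}

\begin{proof}
Expanding a joint entropy in two ways gives
\begin{align*}
  H(W_{[0,N)})+N\,H(W'_0\mid W_0) &= H(W_{[0,N)},W'_{[0,N)})\\
  &\le H(W'_{[0,N)})+N\,H(W_0\mid W'_0).
\end{align*}
Divide by $N$, let $N\to\infty$, and use
$H(W'_0\mid W_0)-H(W_0\mid W'_0)=H(W'_0)-H(W_0)$.
\end{proof}

The second concerns the fiber product. Given $(X,Y,\pi)$ and $V$, put
\begin{gather*}
  \tX=\{(x,x')\in X^2:\pi(x)=\pi(x')\},\\
  \tpi(x,x')=\pi(x),\qquad \tV(x,x')=V(x)+V(x').
\end{gather*}
Then $(\tX,Y,\tpi)$ is again a 1-step 1-block factor triple, whose symbols
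are pairs of symbols of $X$ with equal images. If $V$ has the Bowen property
with constant $B$, then $\tV$ has it with constant $2B$.

Let $\mu_1,\mu_2$ be invariant measures that project to $\nu$, with
disintegrations $\mu_i=\int\mu_{i,y}\,d\nu(y)$. Their \emph{relatively
independent joining} is the invariant measure
\[
  \mu_1\otimes_\nu\mu_2=\int\mu_{1,y}\times\mu_{2,y}\,d\nu(y)
\]
on $\tX$. It has marginals $\mu_1,\mu_2$ and projects to $\nu$.

\begin{lemma}\label{lem:joining}
If $\mu_1,\mu_2$ are relative equilibrium states of $V$ over $\nu$, then
$\mu_1\otimes_\nu\mu_2$ is a relative equilibrium state of $\tV$ over $\nu$.
\end{lemma}

\begin{proof}
Recall the Abramov--Rokhlin formula: in any factor triple, an invariant $\mu$
with $\pi\mu=\nu$ satisfies
\[
  h(\mu)-h(\nu)=\lim_{n\to\infty}\tfrac1n\,
  H_\mu\bigl(x_{[0,n)}\bigm|\pi(x)\bigr).
\]
Let $\lambda$ be any invariant measure on $\tX$ that projects to $\nu$. Its
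marginals $\mu'_1,\mu'_2$ also project to $\nu$, and subadditivity of
conditional entropy gives
\[
  h(\lambda)-h(\nu)\le
  \bigl(h(\mu'_1)-h(\nu)\bigr)+\bigl(h(\mu'_2)-h(\nu)\bigr),
\]
with equality if the two coordinates are independent given their common
image. Hence $h(\lambda)+\int\tV\,d\lambda\le 2P-h(\nu)$, where $P$ is the
common value of $h(\mu_i)+\int V\,d\mu_i$ for $i=1,2$. Equality holds for
$\lambda=\mu_1\otimes_\nu\mu_2$.
\end{proof}

\section{Block replacement}

\begin{lemma}\label{lem:replace}
Let $V$ have the Bowen property with constant $B$, and let $\mu$ be a
relative equilibrium state of $V$ over an invariant measure $\nu$. Let $w,w'$
be interchangeable blocks of length $n$, and let $\Delta\ge0$ satisfy
$S_nV(x)-S_nV(z)\le\Delta$ for all $x\in[w]$ and $z\in[w']$. Then
\[
  \mu(w)\le e^{\Delta+B}\mu(w').
\]
\end{lemma}

\begin{proof}
Put $\alpha=\mu(w)$ and $\beta=\mu(w')$. We may assume $w\ne w'$ and
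$\alpha>0$. Fix $0<t<\alpha$.

Let $\hat x$ be a random point with distribution $\mu$, and cut it into the
pieces $W_j=\hat x_{[jn,(j+1)n)}$. Independently for each $j$ with $W_j=w$,
replace that piece by $w'$ with probability $t/\alpha$. Each piece is thus
changed with overall probability $t$. Call the new point $\hat z$ and its
pieces $W'_j$. Then $\hat z\in X$ and $\pi(\hat z)=\pi(\hat x)$.

The distribution $\rho$ of $\hat z$ is $\sigma^n$-invariant, so
$\mu'=\frac1n\sum_{i=0}^{n-1}\sigma^i\rho$ is an invariant measure that
projects to $\nu$. We have $n\int V\,d\mu'=\int S_nV\,d\rho$ and
$nh(\mu)=h(W)$. Also $nh(\mu')=h(W')$, because entropy is affine and all the
measures $\sigma^i\rho$ have the same entropy under $\sigma^n$.

We first compare entropies. The distribution of $W'_0$ arises from that of
$W_0$ by moving mass $t$ from $w$ to $w'$. By Lemma~\ref{lem:channel},
\begin{equation}\label{eq:gain}
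\begin{split}
  n\bigl(h(\mu')-h(\mu)\bigr)&\ge H(W'_0)-H(W_0)\\
  &=\int_0^t\log\frac{\alpha-s}{\beta+s}\,ds
  \;\ge\; t\log\frac{\alpha-t}{\beta+t}.
\end{split}
\end{equation}

Next we compare integrals. Let $R$ be the number of changed pieces in
$[0,Nn)$, so that $R$ has mean $Nt$. The rest of $[0,Nn)$ consists of at most
$R+1$ intervals on which $\hat x$ and $\hat z$ agree. Therefore
\[
  S_{Nn}V(\hat x)-S_{Nn}V(\hat z)\le R\Delta+(R+1)B .
\]
Taking expectations, dividing by $N$ and letting $N\to\infty$ gives
\begin{equation}\label{eq:cost}
  n\Bigl(\int V\,d\mu-\int V\,d\mu'\Bigr)\le t(\Delta+B).
\end{equation}

Since $\mu$ is a relative equilibrium state, the left side of \eqref{eq:gain}
is at most the left side of \eqref{eq:cost}. Hence
$\alpha-t\le e^{\Delta+B}(\beta+t)$. Now let $t\to0$.
\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{lem:nocross}
Let $V$ have the Bowen property, let $\mu_1,\mu_2$ be distinct ergodic
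relative equilibrium states of $V$ over $\nu$, and let
$\lambda=\mu_1\otimes_\nu\mu_2$. Then $\lambda([u]\times[v])=0$ for every
crossing $(u,v)$.
\end{lemma}

\begin{proof}
Let $B$ be a Bowen constant for $V$, let $\ell$ be the length of $u$, and
take $\bar u,\bar v$ as in Definition~\ref{def:cross}. Put
$E=([u]\times[v])\cap\tX$. We write $\tX$-blocks as two rows. For $n\ge1$,
the set $E\cap\sigma^{-(\ell+n)}E$ is the disjoint union of the cylinders of
the $\tX$-blocks $w$ of the form below, where $a$ and $b$ have length $n$.
With each such $w$ we associate a word $w'$:
\[
  w=\begin{pmatrix}u&a&u\\ v&b&v\end{pmatrix},\qquad
  w'=\begin{pmatrix}\bar u&b&\bar v\\ \bar v&a&\bar u\end{pmatrix}.
\]
By the choice of $\bar u$ and $\bar v$, each of the four junctions in the
rows of $w'$ joins two symbols that are already adjacent in a row of $w$.
Moreover $w'$ has the same first column, last column and image as $w$. So
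$w'$ is an $\tX$-block interchangeable with $w$.

Let $(x,x')\in[w]$ and $(z,z')\in[w']$. On the middle $n$ coordinates, $x$
agrees with $z'$ and $x'$ agrees with $z$. Hence the sums of $\tV$ over those
coordinates differ by at most $2B$. Each of the other $2\ell$ terms differs
by at most $4\|V\|_\infty$. By Lemma~\ref{lem:joining}, we may apply
Lemma~\ref{lem:replace} to $\lambda$ and $\tV$, with
$\Delta=2B+8\ell\|V\|_\infty$ and Bowen constant $2B$. We obtain
\begin{equation}\label{eq:swap}
  \lambda(w)\le K\lambda(w'),\qquad K=e^{4B+8\ell\|V\|_\infty}.
\end{equation}
The constant $K$ does not depend on $n$, $a$ or $b$.

Choose an $X$-block $c$ with $\mu_1(c)\ne\mu_2(c)$. Let $G_n$ be the set of
$X$-blocks of length $n$ in which the frequency of $c$ is strictly closer to
$\mu_1(c)$ than to $\mu_2(c)$. By the ergodic theorem, $\mu_1(G_n)\to1$ and
$\mu_2(G_n)\to0$.

The blocks $w$ with $a\notin G_n$ have total measure at most $1-\mu_1(G_n)$,
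because $a$ lies in their first row. For the blocks $w$ with $a\in G_n$, the
associated blocks $w'$ are distinct and carry $a$ in their second row, so
these $w'$ have total measure at most $\mu_2(G_n)$. Summing \eqref{eq:swap}
over the latter blocks, we get
\[
  \lambda\bigl(E\cap\sigma^{-(\ell+n)}E\bigr)
  \le 1-\mu_1(G_n)+K\mu_2(G_n)\longrightarrow0 .
\]
On the other hand, if $\mathcal I$ is the $\sigma$-algebra of invariant sets,
the mean ergodic theorem gives
\[
  \lim_{N\to\infty}\frac1N\sum_{m=1}^N\lambda(E\cap\sigma^{-m}E)
  =\int\lambda(E\mid\mathcal I)^2\,d\lambda\ge\lambda(E)^2 .
\]
Therefore $\lambda(E)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\pi$ is a factor code from a shift of finite type $X$ onto $Y$,
that $\nu$ is an ergodic measure on $Y$, and that $V$ is a function on $X$
with summable variation or, more generally, with the Bowen property. Then $V$
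has at most $c_\nu$ ergodic relative equilibrium states over $\nu$.
\end{theorem}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be distinct ergodic relative equilibrium states. Draw
$y$ from $\nu$, and then draw points $x^{(i)}\in\pi^{-1}(y)$ independently
from the measures $\mu_{i,y}$. For $i\ne j$, the pair $(x^{(i)},x^{(j)})$ has
distribution $\mu_i\otimes_\nu\mu_j$. There are only countably many
crossings, so Lemma~\ref{lem:nocross} and \eqref{eq:cross} show that almost
surely $x^{(i)}\not\sim x^{(j)}$ for all $i\ne j$. Thus $\nu$-almost every
$y$ has at least $k$ transition classes over it, and $k\le c_\nu$.
\end{proof}

\begin{corollary}
If in addition $\nu$ has full support, then $V$ has at most $c_\pi$ ergodic
relative equilibrium states over $\nu$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:AQ}.
\end{proof}

\end{document}
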